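\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{thmblank}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{situation}[thm]{Situation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{remblank}{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\HHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}

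\title[$F$-pure $\bQ_p$-rational singularities]{Quasi-Gorenstein $F$-pure $\bQ_p$-rational singularities are canonical in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a normal, quasi-Gorenstein and $F$-pure variety with $\bQ_p$-rational singularities over a perfect field of odd characteristic has canonical singularities. This answers a question of Baudin, Patakfalvi, R\"osler and Zdanowicz in every dimension. We then apply the method to dual complexes of log Calabi--Yau pairs in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

A singularity can be measured by its discrepancies, or by the cohomology of a resolution. Over the complex numbers, the two measurements agree as soon as the canonical divisor is Cartier:

\begin{thmblank}[{\cite{Elk81}, \cite[Corollary 5.24]{KM98}}]
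Let $X$ be a normal complex variety such that $K_X$ is Cartier. Then $X$ has rational singularities if and only if it has canonical singularities.
\end{thmblank}

In characteristic $p>0$, the singularities of the minimal model program need not be Cohen--Macaulay, so rationality is too strong a condition for them. One usually replaces the structure sheaf by the Witt vectors $W\cO$ with $p$ inverted, or by the \'etale sheaf $\bQ_p$. This leads to \emph{$W\cO$-rational} singularities \cite{CR12}, and to the larger class of \emph{$\bQ_p$-rational} singularities \cite{PZ21}.

These notions ignore $p$-torsion, and on their own they do not control discrepancies: a cone over a supersingular K3 surface is $W\cO$-rational and Gorenstein, but not canonical. Baudin, Patakfalvi, R\"osler and Zdanowicz asked whether an ordinarity hypothesis repairs this. Recall that $X$ is \emph{quasi-Gorenstein} if $K_X$ is Cartier.

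\begin{question}[{\cite[Introduction]{BPRZ25}}]
Let $X$ be a normal, quasi-Gorenstein and $F$-pure variety with $W\cO$-rational singularities. Does $X$ have canonical singularities?
\end{question}

They gave a positive answer for threefolds when $p\neq2$, and for fourfolds when $p>5$ provided that log resolutions exist \cite[Theorems B and C]{BPRZ25}. In both cases they only need $\bQ_p$-rationality. Their proofs study the exceptional divisor of a dlt modification, by surface classification in dimension three and by an Euler characteristic computation in dimension four. We answer the question in all dimensions, using neither resolutions nor the minimal model program.

\begin{thmletter}\label{thmA}
Let $X$ be a normal, quasi-Gorenstein and $F$-pure variety over a perfect field of characteristic $p\neq2$. If $X$ has $\bQ_p$-rational singularities (for example, $W\cO$-rational singularities), then $X$ has canonical singularities.
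\end{thmletter}

\begin{remblank}
The hypothesis $p\neq 2$ cannot be removed: a counterexample is the cone over a singular (that is, ordinary) Enriques surface, see \cite{BPRZ25}. Our proof uses it only through the fact that $1+p\bZ_p$ is torsion-free. Remark \ref{rem_two} says what remains true for $p=2$.
\end{remblank}

\subsection{Further applications}

It is also asked in \cite{BPRZ25} whether, for $W\cO$-rational threefolds, $F$-purity can be weakened to quasi-$F$-purity. We do not settle this in general. However, a small part of our argument gives the statement in every dimension under a depth hypothesis.

\begin{thmletter}\label{thmB}
Let $X$ be a normal, quasi-Gorenstein and quasi-$F$-pure variety over a perfect field of any characteristic $p>0$. If $X$ is $S_3$ and has $W\cO$-rational singularities, then $X$ has canonical singularities.
\end{thmletter}

Our second application is global. Over the complex numbers, the dual complex of an anticanonical simple normal crossing divisor with a zero-dimensional stratum has the rational cohomology of a sphere (see \cite{KX16}). The usual proof compares the cohomology of the dual complex with coherent cohomology, which in characteristic $p$ is only a comparison modulo $p$. The construction behind Theorem \ref{thmA} provides a $p$-adic substitute.

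\begin{thmletter}\label{thmC}
Let $X$ be a smooth projective variety of dimension $d\geq2$ over an algebraically closed field of characteristic $p>2$. Let $D$ be a simple normal crossing divisor with $K_X+D\sim0$, having a zero-dimensional stratum. Then the dual complex of $D$ has the rational cohomology of the sphere $S^{d-1}$.
\end{thmletter}

\subsection{Ideas from the proof}

Let $(R,\fm)$ be a local ring of $X$, of dimension $d$. If $R$ is not canonical, then some non-zero class of $H^d_\fm(R)$ dies on a modification. It lifts to classes in $H^d_\fm(W_nR)$ which also die there. To contradict $\bQ_p$-rationality, we must show that these lifts have unbounded order, even after applying powers of Frobenius. Since $p=VF$, this holds if both $F$ and $V$ are injective on top local cohomology. This reasoning is familiar for Calabi--Yau varieties, see for example \cite{Yob19,PZ21,Bau26}.

The injectivity of $F$ comes from $F$-purity. The injectivity of $V$ is the vanishing of Serre's Bockstein operators \cite{Ser58} with values in top degree; dually, it says that top forms lift to Witt top forms. This is automatic if $R$ is Cohen--Macaulay, and it is the whole difficulty otherwise. We prove it by induction on $d$, working on the punctured spectrum $L$ of a strictly henselian extension of $R$:

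\begin{enumerate}
\item We choose a generator $s$ of $\omega_R$ fixed by the Cartier operator.
\item We lift the \emph{line} $\bF_p\cdot s$, instead of $s$ itself, to a rank one $\bZ_p$-local system of Witt top forms on $L$. The obstructions lie in $H^1(L,F_*\cO_L/\cO_L)$, which vanishes by $F$-purity.
\item This local system is given by a character $\pi_1(L)\to1+p\bZ_p$, which plays the role of the orientation character of a manifold. Baudin's $\bQ_p$-version of Grauert--Riemenschneider vanishing \cite{Bau25} implies that $\pi_1(L)$ has no quotient $\bZ_p$. For $p$ odd, the character is therefore trivial, and $s$ lifts.
\end{enumerate}

In the setting of Theorem \ref{thmC}, the same local system yields a Poincar\'e duality for $p$-adic \'etale cohomology, and we conclude by comparing weights.

\subsection{Notations}

\begin{itemize}
\item We fix a perfect field $k$ of characteristic $p>0$. A variety is an integral separated scheme of finite type over $k$.
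\item On Witt vectors, $F\colon W_n\to W_n$ is the Frobenius, $V\colon W_n\to W_{n+1}$ the Verschiebung, $\rho\colon W_{n+1}\to W_n$ the restriction and $[a]$ the Teichm\"uller lift. The three operators commute, and $p=VF\rho$.
\item The perfection of an $\bF_p$-algebra $R$ is $R_\perf=\varinjlim_FR$.
\item A variety is \emph{$F$-pure} if $R\to F_*R$ splits for each of its local rings $R$. It is \emph{quasi-$F$-pure} if for each such $R$ there are $h\geq1$ and a $W_hR$-linear map $\psi\colon F_*W_hR\to R$ with $\psi\circ F=\rho^{h-1}$ (see \cite{Yob19}).
\item A normal quasi-Gorenstein variety $X$ is \emph{canonical} if $K_{Y/X}\geq0$ for all projective birational morphisms $\pi\colon Y\to X$ with $Y$ normal. Equivalently, $\pi_*\omega_Y=\omega_X$ for all such $\pi$.
\end{itemize}

\section{Preliminaries on Witt top forms}

\subsection{Witt canonical sheaves}\label{sec_omega}

Let $X$ be an equidimensional separated scheme of finite type over a perfect field. We write $W_n\omega_X$ for the lowest non-zero cohomology sheaf of the canonical dualizing complex of $W_nX$, as in \cite[Section 2.2]{Bau25}. It is $S_2$ and has support $X$. Grothendieck duality turns $F$, $\rho$ and $V$ into maps
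\[
C\colon F_*W_n\omega_X\to W_n\omega_X,\qquad
\iota\colon W_n\omega_X\to W_{n+1}\omega_X,\qquad
\tau\colon W_{n+1}\omega_X\to F_*W_n\omega_X .
\]
The map $C$ is the Cartier operator. We usually regard these as additive maps and omit $F_*$. They commute with each other, and
\begin{equation}\label{eq_p}
p^m=\iota^mC^m\tau^m\quad\text{on }W_{m+n}\omega_X .
\end{equation}
The sequences $0\to W_n\cO_X\xrightarrow{V^m}W_{m+n}\cO_X\to W_m\cO_X\to0$ dualize to exact sequences
\begin{equation}\label{eq_seq}
0\longrightarrow W_m\omega_X\xrightarrow{\ \iota^n\ }W_{m+n}\omega_X\xrightarrow{\ \tau^m\ }W_n\omega_X .
\end{equation}

All of this is compatible with \'etale base change. Hence we can view the $W_n\omega_X$ as \'etale sheaves, and pull them back to henselizations. If $(R,\fm)$ is a local ring of $X$ or its henselization, and $d=\dim R$, then the Matlis dual of $W_n\omega_R$ is $H^d_\fm(W_nR)$. Under this duality, $C$, $\iota$, $\tau$ correspond to $F$, $\rho$, $V$.

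\subsection{$W\cO$-rational and $\bQ_p$-rational singularities}

A \emph{quasi-resolution} of a variety $X$ is a projective, surjective, generically finite and generically purely inseparable morphism $Y\to X$, where $Y$ is a topologically finite quotient in the sense of \cite{CR12}. Every variety has one, by de Jong's theorem. We will only use this existence statement, and the fact that the composition of a quasi-resolution with a projective birational morphism is a quasi-resolution.

\begin{defn}\label{def_rat}
A variety $X$ has \emph{$W\cO$-rational} (resp.\ \emph{$\bQ_p$-rational}) singularities if for every quasi-resolution $\pi\colon Y\to X$, there is $e\geq0$ with the following property: for all $n$, the cohomology sheaves of the cone of $W_n\cO_X\to R\pi_*W_n\cO_Y$ are killed by $p^e$ (resp.\ by $p^eF^j$ for some $j$ depending on $n$).
\end{defn}

This is equivalent to the usual definitions in terms of $W\cO_\bQ$ and $\bQ_p$. See \cite[Proposition 3.10]{PZ21}, the proof of \cite[Theorem 5.1.4]{Bau25}, and the summary in \cite[Remark 2.16]{BBP26}.

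We need one consequence of the vanishing theorem of \cite{Bau25}, namely that $\bQ_p$-rational singularities are $\bQ_p$-Cohen--Macaulay. We state it in terms of local cohomology, as in \cite[Definition 3.1 and Remark 3.6]{BBP26}.

\begin{thm}[{\cite[Theorem 5.1.4]{Bau25}}]\label{QpCM}
Let $X$ be a variety with $\bQ_p$-rational singularities. There exists $e\geq0$ such that for every local ring $(R,\fm)$ of $X$, every $i<\dim R$ and every $n\geq1$, the module $p^e\cdot H^i_\fm(W_nR)$ is killed by a power of $F$. In particular, $p^e$ kills
\[
\varinjlim_F H^i_\fm(W_nR)=H^i_\fm(W_n(R_\perf)).
\]
\end{thm}

\subsection{The lifting property}

\begin{lem}\label{equiv}
Let $(R,\fm)$ be a Noetherian local $\bF_p$-algebra of dimension $d$. The following are equivalent:
\begin{enumerate}
\item $V^n\colon H^d_\fm(R)\to H^d_\fm(W_{n+1}R)$ is injective for all $n$;
\item $V\colon H^d_\fm(W_nR)\to H^d_\fm(W_{n+1}R)$ is injective for all $n$;
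\item $\rho^n\colon H^{d-1}_\fm(W_{n+1}R)\to H^{d-1}_\fm(R)$ is surjective for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The equivalence of (2) and (3) is the long exact sequence of $0\to W_nR\to W_{n+1}R\to R\to0$, and (2) clearly implies (1). Assume (1), and let $\xi\in H^d_\fm(W_nR)$ satisfy $V\xi=0$. By induction on $n$ we have $\rho\xi=0$, so $\xi=V^{n-1}\xi_0$ with $\xi_0\in H^d_\fm(R)$. Then $V^n\xi_0=0$, whence $\xi=0$.
\end{proof}

\begin{defn}
We say that $R$ has the \emph{lifting property} if it satisfies these conditions.
\end{defn}

By (3), Cohen--Macaulay rings have the lifting property. For $X$ as in Section \ref{sec_omega}, local duality shows that $\cO_{X,x}$ has it if and only if the last map of \eqref{eq_seq} is surjective at $x$ for all $m$ and $n$. By (1), it is enough to test this for $n=1$.

\begin{lem}\label{flat}
Let $R\to R'$ be a flat local homomorphism of Noetherian local $\bF_p$-algebras of the same dimension. Then $R$ has the lifting property if and only if $R'$ does.
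\end{lem}

\begin{proof}
The ideal $\fm R'$ is primary to the maximal ideal, and $H^i_\fm(R')=H^i_\fm(R)\otimes_RR'$. Condition (1) descends, because $H^d_\fm(R)\to H^d_\fm(R')$ is injective. If $R$ satisfies (3), then the image of $H^{d-1}_\fm(W_{n+1}R')\to H^{d-1}_\fm(R')$ is an $R'$-submodule which contains $H^{d-1}_\fm(R)$. Hence $R'$ satisfies (3).
\end{proof}

\begin{lem}\label{punctured}
Let $X$ be as in Section \ref{sec_omega}, and let $R$ be a local ring of $X$ or its henselization, with $\dim R\geq2$. Assume that the lifting property holds on the punctured spectrum $L$ of $R$. Then $R$ has the lifting property if and only if the connecting maps
\[
\delta_n\colon H^0(L,\omega)\to H^1(L,W_n\omega)
\]
of the sequences $0\to W_n\omega\to W_{n+1}\omega\xrightarrow{\tau^n}\omega\to0$ on $L$ vanish for all $n\geq1$.
\end{lem}

\begin{proof}
Since $W_n\omega_R$ is $S_2$ with full support, we have $H^0(L,W_n\omega)=W_n\omega_R$. Thus $\delta_n=0$ if and only if $\tau^n\colon W_{n+1}\omega_R\to\omega_R$ is surjective.
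\end{proof}

\begin{cor}\label{S3}
The local rings of a normal, quasi-Gorenstein and $S_3$ variety have the lifting property.
\end{cor}

\begin{proof}
We induct on $d=\dim R$. If $d\leq2$, then $R$ is Cohen--Macaulay. If $d\geq3$, then $H^1(L,\omega)\cong H^2_\fm(R)=0$. The sequences of Lemma \ref{punctured} give $H^1(L,W_n\omega)=0$ for all $n$, so all $\delta_n$ vanish.
\end{proof}

\begin{example}
The varieties in Theorem \ref{thmA} need not be $S_3$. Let $p\geq5$, and let $\bZ/p$ permute cyclically the coordinates of the torus $T=\{x_1\cdots x_p=1\}\subseteq\mathbb{G}_m^p$. The action is free away from the identity, and it preserves the form $d\log x_1\wedge\dots\wedge d\log x_{p-1}$. The quotient $X$ therefore has a nowhere vanishing top form fixed by $C$, so it is quasi-Gorenstein and $F$-pure. It is $W\cO$-rational, being a finite quotient \cite{CR12}. On the other hand, the cover $T\to X$ gives a non-zero Artin--Schreier class in $H^2_\fm(\cO_X)$ at the singular point.
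\end{example}

\section{Lifting top forms}

\subsection{The orientation character}

The following setup covers both the local and the global application. All sheaves are taken on the \'etale site.

\begin{situation}\label{setup}
We have a connected, Noetherian and $F$-finite $\bF_p$-scheme $Y$, and abelian sheaves $\Omega_n$ for $n\geq1$, with commuting maps
\[
C\colon\Omega_n\to\Omega_n,\qquad\iota\colon\Omega_n\to\Omega_{n+1},\qquad\tau\colon\Omega_{n+1}\to\Omega_n .
\]
We assume that:
\begin{enumerate}
\item $p^m=\iota^mC^m\tau^m$ on $\Omega_{m+n}$;
\item the sequences $0\to\Omega_1\xrightarrow{\iota^n}\Omega_{n+1}\xrightarrow{\tau}\Omega_n\to0$ are exact;
\item $\Omega_1$ is a free $\cO_Y$-module with a generator $s$, the map $C\colon F_*\Omega_1\to\Omega_1$ is $\cO_Y$-linear, and $C(s)=s$.
\end{enumerate}
We set $\nu_n\coloneqq\ker(C-1\colon\Omega_n\to\Omega_n)$ and $B\coloneqq\ker(C\colon F_*\Omega_1\to\Omega_1)$.
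\end{situation}

The sheaf $B$ is coherent, so its \'etale and Zariski cohomology agree. Since $C(a^ps)=as$, the map $as\mapsto a^ps$ is a section of $C$, and
\begin{equation}\label{eq_split}
F_*\Omega_1\cong\Omega_1\oplus B .
\end{equation}

\begin{lem}\label{nu}
In Situation \ref{setup}, the map $C-1$ is surjective on each $\Omega_n$, the sequences
\[
0\to\nu_1\xrightarrow{\iota^n}\nu_{n+1}\xrightarrow{\tau}\nu_n\to0
\]
are exact, and $\nu_1/\bF_ps\cong B$.
\end{lem}

\begin{proof}
Define $\wp\colon\Omega_1\to\Omega_1$ by $\wp(as)=(a-a^p)s$. By the Artin--Schreier sequence, $\wp$ is surjective with kernel $\bF_ps$. Moreover,
\[
(C-1)(as)=C(as)-C(a^ps)=C(\wp(as)).
\]
Hence $C-1$ is surjective on $\Omega_1$, and $\wp$ induces an isomorphism $\nu_1/\bF_ps\cong B$. The other statements follow from the snake lemma, by induction on $n$.
\end{proof}

\begin{prop}\label{orientation}
In Situation \ref{setup}, assume that $H^1(Y,B)=0$. Then there exist subsheaves $\Lambda_n\subseteq\nu_n$, locally free of rank one over $\bZ/p^n$, such that $\Lambda_1=\bF_ps$ and $\tau(\Lambda_{n+1})=\Lambda_n$. Furthermore, $\nu_n/\Lambda_n$ is an iterated extension of copies of $B$.
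\end{prop}

\begin{proof}
Assume that $\Lambda_1,\dots,\Lambda_n$ have been constructed, and let $E\subseteq\nu_{n+1}$ be the preimage of $\Lambda_n$ under $\tau$. A local section $t$ of $E$ is fixed by $C$, so
\begin{equation}\label{eq_order}
p^nt=\iota^n(\tau^nt)\in\iota^n(\Lambda_1).
\end{equation}
By Lemma \ref{nu}, we thus obtain an exact sequence of sheaves of $\bZ/p^n$-modules
\[
0\to B\to E/\iota^n(\Lambda_1)\to\Lambda_n\to0 .
\]
It splits locally, because $\Lambda_n$ is locally free. Its splittings form a torsor under $\HHom(\Lambda_n,B)$. This sheaf is isomorphic to $B$, since $pB=0$ and $\tau^{n-1}$ identifies $\Lambda_n/p$ with the constant sheaf $\Lambda_1$. As $H^1(Y,B)=0$, there is a global splitting.

Let $\Lambda_{n+1}\subseteq E$ be the preimage of the image of such a splitting. It is an extension of $\Lambda_n$ by $\iota^n(\Lambda_1)$. If a local section $t$ of $\Lambda_{n+1}$ maps to a generator of $\Lambda_n$, then $p^nt$ generates $\iota^n(\Lambda_1)$ by \eqref{eq_order}. Hence $t$ freely generates $\Lambda_{n+1}$ over $\bZ/p^{n+1}$. Finally, $\nu_{n+1}/\Lambda_{n+1}$ is an extension of $\nu_n/\Lambda_n$ by $\nu_1/\Lambda_1\cong B$.
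\end{proof}

\begin{defn}
The system $(\Lambda_n,\tau)$ is a rank one $\bZ_p$-local system, which is trivial modulo $p$. We call its monodromy
\[
\chi\colon\pi_1(Y)\to1+p\bZ_p
\]
the \emph{orientation character} of the system.
\end{defn}

If $\chi$ is trivial, then for every $n$ there is a global section $s_{n+1}$ of $\Lambda_{n+1}$ with $\tau^n(s_{n+1})=s$.

\subsection{Proof of the lifting property}

\begin{thm}\label{lifting}
Let $X$ be a normal, quasi-Gorenstein and $F$-pure variety with $\bQ_p$-rational singularities, and assume that $p\neq2$. Then every local ring of $X$ has the lifting property.
\end{thm}

\begin{proof}
Let $A=\cO_{X,x}$. We induct on $d=\dim A$. If $d\leq2$, then $A$ is Cohen--Macaulay. We may therefore assume that $d\geq3$, and that the result holds at all proper generizations of $x$.

\medskip\noindent\emph{Step 1: passing to an algebraically closed residue field.}
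Choose $t_1,\dots,t_r\in A$ whose residues form a separating transcendence basis of $k(x)$ over $k$, and set $K=k(t_1,\dots,t_r)\subseteq A$. Then $A$ is the local ring at a closed point of an integral $K$-scheme $X_K$ of finite type, and $k(x)/K$ is finite separable. Let $x'$ be a point of $X'=X_K\otimes_K\overline K$ above $x$, and let $(R,\fm)$ be the henselization of $\cO_{X',x'}$. We use the Witt canonical sheaves of $X'$ over the perfect field $\overline K$.

The map $A\to R$ is flat with zero-dimensional fibres. The maximal ideal of $A$ generates $\fm$, since $k(x)/K$ is separable. Thus $R$ is strictly henselian, $S_2$ and equidimensional of dimension $d$, and $\omega_R\cong R$. (It need not be normal.) Its punctured spectrum $L$ is connected, and lies above the proper generizations of $x$. By Lemma \ref{flat}, the lifting property holds on $L$, and it is enough to prove it for $R$.

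\medskip\noindent\emph{Step 2: there is a generator $s$ of $\omega_R$ with $C(s)=s$.}
The socle of $H^d_\fm(R)=H^d_\fm(A)\otimes_AR$ is one-dimensional, and it is spanned by a class $\eta\in H^d_\fm(A)$. We have $F\eta\neq0$, as $A$ is $F$-pure. The kernel of $F$ on $H^d_\fm(R)$ is thus a submodule which does not meet the socle, so it is zero. Dually, $C$ is surjective on $\omega_R$.

Let $\sigma_0$ be a generator of $\omega_R$, and choose $\sigma$ with $C(\sigma)=\sigma_0$. If $\sigma$ is not a generator, then both $\sigma_0$ and $\sigma_0+\sigma$ are generators, and $C$ sends at least one of them to a generator. In all cases we find a generator $s_0$ such that $C(s_0)=us_0$ for a unit $u$. Choose $v\in R$ with $v^{p-1}=u$. Then $s=v^ps_0$ satisfies $C(s)=vus_0=s$.

By \eqref{eq_p}, \eqref{eq_seq} and Step 1, we are now in Situation \ref{setup} with $Y=L$ and $\Omega_n=W_n\omega$.

\medskip\noindent\emph{Step 3: $H^1(L,B)=0$, and $C$ is bijective on $H^1(L,\omega)$.}
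The module $H^1(L,\omega)\cong H^2_\fm(R)$ has finite length. Indeed, by local duality this amounts to the vanishing of $H^{2-c}_{\mathfrak q}(R_{\mathfrak q})$ for all primes $\mathfrak q$ with $c=\dim R/\mathfrak q\geq1$, and
\[
\operatorname{depth}R_{\mathfrak q}\geq\min(2,d-c)>2-c .
\]
Since the residue field of $R$ is perfect, $H^1(L,F_*\omega)$ has the same length as $H^1(L,\omega)$. Both assertions then follow from \eqref{eq_split}.

Proposition \ref{orientation} now provides sheaves $\Lambda_n$ and a character $\chi\colon\pi_1(L)\to1+p\bZ_p$.

\medskip\noindent\emph{Step 4: $\chi$ is trivial.}
The map $F-1$ is surjective on $H^0(L,W_n\cO)=W_nR$, because $R$ is strictly henselian. By the Artin--Schreier--Witt sequence, $H^1_\et(L,\bZ/p^n)$ embeds in the $F$-invariants of $H^1(L,W_n\cO)=H^2_\fm(W_nR)$. It therefore also embeds in
\[
\varinjlim_FH^2_\fm(W_nR)=H^2_\fm(W_n(R_\perf)).
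\]
A purely inseparable extension of the ground field does not change the perfection, so $A_\perf\to R_\perf$ is ind-\'etale. The same then holds for $W_n(A_\perf)\to W_n(R_\perf)$, and flat base change gives
\[
H^2_\fm(W_n(R_\perf))=H^2_\fm(W_n(A_\perf))\otimes_{W_n(A_\perf)}W_n(R_\perf).
\]
As $2<d$, Theorem \ref{QpCM} shows that this module is killed by $p^e$, with $e$ independent of $n$.

A surjection $\pi_1(L)\to\bZ_p$ would give a class of order $p^n$ in $H^1_\et(L,\bZ/p^n)$ for every $n$. Hence every continuous homomorphism $\pi_1(L)\to\bZ_p$ is zero. Since $p$ is odd, $1+p\bZ_p\cong\bZ_p$, so $\chi$ is trivial. In the notation of Lemma \ref{punctured}, we obtain that $\delta_n(s)=0$ for all $n$.

\medskip\noindent\emph{Step 5: $\delta_n=0$ for all $n$.}
We induct on $n$. Since $\delta_j=0$ for $j<n$, the sequences
\[
0\to H^1(L,W_j\omega)\to H^1(L,W_{j+1}\omega)\to H^1(L,\omega)
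\]
are exact for $j<n$. By Step 3, $C$ is then injective on $H^1(L,W_n\omega)$. As $\delta_n$ commutes with $C$, it kills $\ker(C^n)\subseteq\omega_R$. Furthermore, $\delta_n\colon F^n_*\omega_R\to H^1(L,W_n\omega)$ is $W_{n+1}R$-linear, so for all $a\in R$,
\[
\delta_n(a^{p^n}s)=[a]\cdot\delta_n(s)=0 .
\]
Given $\sigma\in\omega_R$, write $C^n(\sigma)=as$. Then $\sigma-a^{p^n}s\in\ker(C^n)$, whence $\delta_n(\sigma)=0$. We conclude by Lemma \ref{punctured}.
\end{proof}

\section{Canonical singularities}

\subsection{Classes dying on a modification}

Let $\pi\colon Y\to X$ be a projective birational morphism of normal varieties. Fix $x\in X$, and write $(R,\fm)$ for its local ring, $d=\dim R$ and $Y_R=Y\times_X\Spec R$. We consider the $F$-stable submodules
\[
K_n\coloneqq\ker\Big(H^d_\fm(W_nR)\to H^d_\fm\big(R\Gamma(Y_R,W_n\cO)\big)\Big).
\]
By Grothendieck duality and local duality, $K_1$ is the Matlis dual of $(\omega_X/\pi_*\omega_Y)_x$. Thus a quasi-Gorenstein $X$ is canonical if and only if $K_1=0$ for all $\pi$ and all $x$.

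\begin{lem}\label{Kn}
The following holds.
\begin{enumerate}
\item The maps $\rho\colon K_{n+1}\to K_n$ are surjective.
\item If $X$ has $W\cO$-rational (resp.\ $\bQ_p$-rational) singularities, then there exists $e\geq0$ such that for all $n$, the module $p^eK_n$ is zero (resp.\ is killed by a power of $F$).
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_n$ be the cone of $W_nR\to R\Gamma(Y_R,W_n\cO)$. We compute it with the \v{C}ech complex of a fixed affine cover, so that $F$, $V$ and $\rho$ act on these cones. Then $K_n$ is the image of $H^{d-1}_\fm(Q_n)$ in $H^d_\fm(W_nR)$.

The cohomology modules of $Q_1$ are the stalks $(R^j\pi_*\cO_Y)_x$ with $j\geq1$. The fibre of $\pi$ over a point of codimension $c\geq1$ has dimension at most $c-1$, so the support of the $j$-th module has dimension at most $d-j-1$. It follows that $H^d_\fm(Q_1)=0$. The exact triangle $Q_1\xrightarrow{V^n}Q_{n+1}\xrightarrow{\rho}Q_n$ then shows that $H^{d-1}_\fm(Q_{n+1})\to H^{d-1}_\fm(Q_n)$ is surjective, which proves (1).

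For (2), choose a quasi-resolution $Y'\to Y$, and define $Q_n'$ as above using $Y'\to X$. A class which dies on $Y$ also dies on $Y'$, so $K_n$ is contained in the image of $H^{d-1}_\fm(Q'_n)$. By Definition \ref{def_rat}, the cohomology modules of $Q_n'$ are killed by $p^{e'}$ (resp.\ $p^{e'}F^j$), with $e'$ independent of $n$. The hypercohomology spectral sequence gives an $F$-stable filtration of $H^{d-1}_\fm(Q_n')$ with at most $d$ graded pieces, each killed by the same operator. We can thus take $e=de'$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

We keep the notation above. In both cases, our goal is to show that $K_1=0$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\xi\in K_1$, and let $e$ be as in Lemma \ref{Kn}. By that lemma, $\xi$ lifts to some $\tilde\xi\in K_{e+1}$, and $p^eF^j\tilde\xi=0$ for some $j$. Since $p^e=V^eF^e\rho^e$ on $W_{e+1}R$, this reads
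\[
V^e(F^{e+j}\xi)=0\quad\text{in }H^d_\fm(W_{e+1}R).
\]
The map $V^e$ is injective by Theorem \ref{lifting}, and $F$ is injective on $H^d_\fm(R)$ by $F$-purity. Hence $\xi=0$.
\end{proof}

\begin{rem}\label{rem_two}
For $p=2$, Step 4 in the proof of Theorem \ref{lifting} shows that $\chi$ takes values in $\{\pm1\}$, and nothing else changes. By topological invariance of the \'etale site, $\pi_1(L)$ is the fundamental group of the punctured spectrum of the strict henselization of $\cO_{X,x}$. Theorem \ref{thmA} therefore holds for $p=2$ if none of these punctured spectra, at points of codimension at least $3$, has a connected \'etale double cover. For the cone over an Enriques surface, such a cover comes from the K3 cover.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmB}]
Set $H=\varprojlim_\rho H^d_\fm(W_nR)$. By Corollary \ref{S3}, the sequence
\[
0\to H\xrightarrow{V}H\to H^d_\fm(R)
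\]
is exact. Since $\bigcap_jV^jH=0$, every non-zero element of $H$ can be written as $V^j\zeta$, where $\zeta$ has non-zero image $\overline\zeta\in H^d_\fm(R)$. A quasi-splitting $\psi\colon F_*W_hR\to R$ sends the image of $F\zeta$ in $H^d_\fm(W_hR)$ to $\overline\zeta$, so $F\zeta\neq0$. Hence
\[
p\cdot V^j\zeta=V^{j+1}F\zeta\neq0 ,
\]
and $H$ is $p$-torsion-free. By Lemma \ref{Kn}, the subgroup $\varprojlim K_n\subseteq H$ is killed by $p^e$ and surjects onto $K_1$. Thus $K_1=0$.
\end{proof}

\section{An application to dual complexes}

\subsection{Weights}

Let $X_0$ be a smooth, projective and geometrically connected variety of dimension $d\geq2$ over a finite field $\bF_q$. Let $D_0$ be a simple normal crossing divisor whose strata are geometrically connected. We write $X$ and $D$ for their base changes to $\overline\bF_q$, we set $U=X\setminus D$, and we denote by $\Delta$ the dual complex of $D$.

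For a smooth projective variety $Z$ defined over $\bF_q$, the geometric cohomology group $H^b_\et(Z,\bQ_p)$ computes the slope zero part of crystalline cohomology \cite[II.5]{Ill79}. It is therefore pure of weight $b$ by \cite{KM74}. Let $D^{(a)}$ be the disjoint union of the strata of codimension $a$ in $X$. There is a Galois equivariant spectral sequence
\[
E_1^{a,b}=H^b_\et(D^{(a)},\bQ_p)\Longrightarrow H^{a+b}_c(U,\bQ_p),
\]
whose row $b=0$ is the augmented cochain complex of $\Delta$. This proves the following standard fact.

\begin{lem}\label{weights}
The weights of $H^i_c(U,\bQ_p)$ are non-negative, and its weight zero part is $\widetilde H^{i-1}(\Delta,\bQ_p)$.
\end{lem}

\subsection{Duality}

\begin{prop}\label{duality}
Assume that $p\neq2$, and that $\omega_{X_0}(D_0)$ has a global generator $s$ with $C(s)=s$. Then there is a character $\alpha\colon\mathrm{Gal}(\overline\bF_q/\bF_q)\to\bZ_p^\times$ such that for all $i$,
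\[
H^i_c(U,\bQ_p)\cong H^{d-i}_\et(X,\bQ_p)^\vee\otimes\alpha^{-1}.
\]
\end{prop}

\begin{proof}
Let $I$ be the ideal of $D_0$, and set $\Omega_n=\HHom(W_nI,W_n\omega_{X_0})$. The higher $\mathcal{E}xt$ sheaves vanish (see \cite[Section 2.2]{Bau25}). Dualizing the operators $F$, $\rho$, $V$ of the sheaves $W_nI$ therefore puts us in Situation \ref{setup}, with $Y=X_0$ and $\Omega_1=\omega_{X_0}(D_0)$. By \eqref{eq_split} and a dimension count, $B$ has no cohomology at all. Proposition \ref{orientation} gives sheaves $\Lambda_n$ on $X_0$ such that
\[
H^j_\et(X,\Lambda_n)=H^j_\et(X,\nu_n)\quad\text{for all }j .
\]
The image of $\pi_1(X)$ in $\pi_1(X_0)^{\mathrm{ab}}$ is finite \cite{KL81}, and $1+p\bZ_p$ is torsion-free. Hence the orientation character factors through a character $\alpha$ of $\mathrm{Gal}(\overline\bF_q/\bF_q)$.

Let $M$ be a $W_n(\overline\bF_q)$-module of finite length, with an operator $\phi$ which is semilinear for the Frobenius or for its inverse. Then $\phi-1$ is surjective, and $M$ is the direct sum of a nilpotent part and of $M^{\phi=1}\otimes W_n(\overline\bF_q)$. Together with Lemma \ref{nu} and the Artin--Schreier--Witt sequence of $W_nI$, this gives
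\[
H^j_\et(X,\nu_n)=H^j(X,\Omega_n)^{C=1},\qquad H^i_c(U,\bZ/p^n)=H^i(X,W_nI)^{F=1}.
\]
Grothendieck duality pairs $H^i(X,W_nI)$ perfectly with $H^{d-i}(X,\Omega_n)$, and $F$ is adjoint to $C$. It therefore induces Galois equivariant perfect pairings
\[
H^i_c(U,\bZ/p^n)\times H^{d-i}_\et(X,\Lambda_n)\to\bZ/p^n .
\]
Reduction modulo $p^n$ is adjoint to $\iota\colon\Lambda_n\to\Lambda_{n+1}$, which is the map induced by multiplication by $p$, since $\iota\tau=p$ on $\nu_{n+1}$. We conclude by passing to the limit and inverting $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We spread out $(X,D)$ and a trivialization of $\omega_X(D)$, in such a way that all strata are smooth with geometrically connected fibres. Specializing to a closed point preserves the hypotheses and the dual complex. We may thus assume that we are in the setting of this section.

Let $y$ be a zero-dimensional stratum, and let $t_1,\dots,t_d$ be local equations of the branches of $D_0$ at $y$. We scale a generator $s$ of $\omega_{X_0}(D_0)$ so that
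\[
s=u\cdot d\log t_1\wedge\dots\wedge d\log t_d\qquad\text{with }u(y)=1 .
\]
The form $C(s)$ is a constant multiple of $s$, and its residue at $y$ is $u(y)^{1/p}=1$. Hence $C(s)=s$, and Proposition \ref{duality} applies.

Let us check that $H_{d-1}(\Delta,\bQ)\neq0$. The iterated residue of $s$ attaches a non-zero scalar to each oriented $(d-1)$-cell of $\Delta$, and it changes sign with the orientation. Let $z$ be the sum of the oriented cells with residue $1$. Since $p\neq2$, no cell occurs with both orientations, so $z\neq0$. By adjunction, a one-dimensional stratum which contains a zero-dimensional stratum is a projective line containing exactly two of them, and the two residues are opposite. Thus $z$ is a cycle.

By Proposition \ref{duality}, $H^d_c(U,\bQ_p)\cong\alpha^{-1}$ is one-dimensional. Its weight zero part is non-zero by Lemma \ref{weights} and the previous paragraph. Hence $\alpha$ has weight zero, and $\widetilde H^{d-1}(\Delta,\bQ_p)$ is one-dimensional. For $i<d$, Proposition \ref{duality} now shows that $H^i_c(U,\bQ_p)$ is pure of weight $i-d<0$. By Lemma \ref{weights}, it vanishes, and so does $\widetilde H^{i-1}(\Delta,\bQ_p)$.
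\end{proof}

\end{document}
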